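\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\g}{\mathrm}
\newcommand{\hp}{\hat{\varphi}}
\DeclareMathOperator{\Aut}{Aut}

\title{On the dual Euler totient of Boolean intervals of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dual Euler totient $\hp$ of every Boolean interval of finite groups is nonzero, as conjectured by Balodi and Palcoux. Equivalently, the coset poset of such an interval has a nonzero reduced Euler characteristic. The proof uses the classification of the finite simple groups. We also show that the two proposed strengthenings of this conjecture are false: $\hp$ can be negative, so it is not bounded below by $2^{n-1}$ in rank $n$, and the coset poset can fail to be Cohen-Macaulay in every rank $n\ge 4$.
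\end{abstract}

\maketitle

\section{Introduction}
Ore proved in \cite{or} that if an interval $[H,G]$ in the subgroup lattice of a finite group is distributive, then $G$ is generated by $H$ and one more element. Balodi and Palcoux obtained a dual statement in terms of the following invariant, where $\mu$ is the M\"obius function. All the groups in this paper are finite.

\begin{definition}
For an interval $[H,G]$ and an integer $s\ge1$, let
$$\hp_s(H,G):=\sum_{K\in[H,G]}\mu(H,K)\,|G:K|^s.$$
The \emph{dual Euler totient} of $[H,G]$ is $\hp(H,G):=\hp_1(H,G)$.
\end{definition}

Their result \cite[Theorem 1.4]{bp} says that if $[H,G]$ is distributive and $\hp(H,G)\neq0$, then $H$ is the pointwise stabilizer of $V^H$ for some irreducible complex representation $V$ of $G$. They conjectured that $\hp(H,G)\neq 0$ for every Boolean interval \cite[Conjecture 1.5]{bp}.

Palcoux \cite{pa} later proved the dual Ore's theorem with no assumption on $\hp$, by an argument on induced representations which leaves the conjecture open. The best result on the conjecture that we know of is due to Lucchini, Moscatiello, Palcoux and Spiga \cite[Theorem 1.2]{lmps}. It gives $\hp(H,G)\ge 2^{n-1}$ for a Boolean interval of rank $n$ when $n\le3$, when the interval is group-complemented, when $G$ is solvable, alternating or symmetric, and when $H$ is a Borel subgroup of a group of Lie type. In Section \ref{secmain} we prove the whole conjecture, for all the exponents $s$.

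\begin{theorem}\label{main}
Let $[H,G]$ be a Boolean interval of finite groups. Then $\hp_s(H,G)\neq0$ for every integer $s\ge1$. In particular, $\hp(H,G)\neq0$.
\end{theorem}

Let $C(H,G)$ be the poset of the cosets $Kg$ with $H\le K<G$, let $\hat C(H,G)$ be its bounded extension, and let $\Delta(C(H,G))$ be its order complex. For a Boolean interval, the reduced Euler characteristic of this complex is $\pm\hp(H,G)$. The analogous non-vanishing problem for $C(1,G)$, with $G$ arbitrary, goes back to Brown \cite{br}. Patassini \cite{pat} studied it for classical groups, and Shareshian and Woodroofe \cite{sw} proved that $\Delta(C(1,G))$ is never contractible. We get the following consequence, whose second part implies \cite[Conjecture 1.6]{bp}.

\begin{corollary}\label{corintro}
Let $[H,G]$ be a distributive interval of finite groups. Then $\hp(H,G)\ne0$. Moreover, $\Delta(C(H,G))$ has a nonzero reduced Euler characteristic, so it is not acyclic over any field.
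\end{corollary}

Section \ref{secpre} contains the preliminaries. If a prime $p$ divides the indices of all the coatoms of a Boolean interval, then $\hp_s\equiv\pm1 \pmod p$. In Section \ref{secas} we show that, for almost simple groups, such a prime nearly always exists.

\begin{theorem}\label{asintro}
Let $G$ be almost simple with socle $T$, and let $[H,G]$ be Boolean of rank at least $4$, with $G=HT$. Then some prime divides the indices of all the coatoms, unless $T$ is of Lie type and $H\cap T$ is a parabolic subgroup.
\end{theorem}

We rely here on the classification of the finite simple groups. The groups of Lie type are treated without any list of maximal subgroups. For the alternating groups we use \cite[Theorem 1.1]{lmps}, and for the sporadic groups we use the known maximal subgroups.

Two stronger statements were raised as questions in \cite{bp}: the bound $\hp\ge2^{n-1}$ in rank $n$ (p.~58), and the Cohen-Macaulay property of $\hat C(H,G)$ over $\mathbb{C}$, with a nonzero top Betti number (Question 1.8). In Section \ref{secex} we disprove both, without the classification, by means of a construction of Kurzweil \cite{ku}.

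\begin{theorem}\label{counter}
For every $n\ge4$, there is a Boolean interval $[H,G]$ of rank $n$ such that $\hat C(H,G)$ is not Cohen-Macaulay. For every $n\ge3601$, there is a Boolean interval $[H,G]$ of rank $n$ such that $\hp(H,G)<0$.
\end{theorem}

So ``nonzero'' cannot be replaced by ``positive'' in Theorem \ref{main}. The bound $2^{n-1}$ for the ordinary Euler totient, also asked for in \cite{bp}, is true (Proposition \ref{euler}).

\tableofcontents

\section{Preliminaries}\label{secpre}
\subsection{Boolean intervals}
In this subsection $[H,G]$ is Boolean of rank $n$, and $K^\complement$ denotes the complement of $K$. We have $\mu(H,K)=(-1)^r$, with $r$ the rank of $[H,K]$. We will often use the following property:
\begin{itemize}
\item[$(*)$] the intersection of two distinct coatoms is maximal in both, and lies in no third maximal subgroup of $G$.
\end{itemize}
The first lemma is an analogue of the factorization of the probabilistic zeta function along a normal subgroup (see \cite{br}).

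\begin{lemma}\label{factor}
If $N\trianglelefteq G$, then $\hp_s(H,G)=\hp_s(H,HN)\,\hp_s(HN,G)$.
\end{lemma}
\begin{proof}
Put $A=HN$. Each element of $[H,G]$ is uniquely of the form $K\vee L$ with $K\in[H,A]$ and $L\in[H,A^\complement]$. The product formula gives
$$|A\vee L:K\vee L|\ge|A:K|\quad\text{and}\quad|K\vee L:L|\ge|K:H|.$$
As $A\vee L=NL=AL$, we have $|A\vee L:L|=|A:H|$, so both inequalities are equalities. Hence $|G:K\vee L|=|A:K|\,|G:A\vee L|$. Finally, $\mu(H,K\vee L)=\mu(H,K)\mu(A,A\vee L)$, and $A\vee L$ runs over $[A,G]$.
\end{proof}

\begin{lemma}\label{selfn}
The following are equivalent:
\begin{itemize}
\item[(1)] $N_G(H)=H$,
\item[(2)] no coatom is normal in $G$,
\item[(3)] $N_G(K)=K$ for all $K\in[H,G]$.
\end{itemize}
\end{lemma}
\begin{proof}
If a coatom $M$ is normal, then $H=M\cap M^\complement$ is normal in $M^\complement$; so (1) implies (2). If $N_G(K)\neq K$, take an atom $A$ of $[K,G]$ inside $N_G(K)$. It acts on $[K,G]$ by conjugation and fixes $A$, so it fixes the complement $M$ of $A$ in $[K,G]$. Then the coatom $M$ is normal in $A\vee M=G$. So (2) implies (3), which contains (1).
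\end{proof}

A Boolean interval satisfying these conditions will be called \emph{self-normalizing}. By (3), this property passes to subintervals.

\begin{lemma}\label{small}
If $[H,G]$ is self-normalizing and $n\le3$, then $\hp_s(H,G)>0$.
\end{lemma}
\begin{proof}
This is clear for $n\le1$. Every atom $K$ satisfies $|K:H|\ge3$, so $|G:H|^s$ is at least the sum of $|G:K|^s$ over the atoms. The remaining terms add up to $1$ if $n=2$, and to $\sum_M|G:M|^s-1$ if $n=3$, where $M$ runs over the coatoms.
\end{proof}

\begin{definition}
For a prime $p$, a \emph{$p$-coatom} is a coatom whose index in $G$ is prime to $p$. The interval is \emph{coprime} if it has a $p$-coatom for every prime $p$.
\end{definition}

The next observation is that of \cite[Lemma 3.12]{bp}.

\begin{lemma}\label{modp}
If $[H,G]$ is not coprime, then $\hp_s(H,G)\neq0$.
\end{lemma}
\begin{proof}
Some prime $p$ divides $|G:K|$ for all $K\ne G$, so $\hp_s(H,G)\equiv(-1)^n\pmod p$.
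\end{proof}

\subsection{Group theory basics}
We write $\Phi(X)$ for the Frattini subgroup of $X$, and $O_p(X)$ for its largest normal $p$-subgroup. A group is \emph{characteristically simple} if it has no nontrivial proper characteristic subgroup. It is then a direct power of a simple group, so it is abelian or perfect.

\begin{lemma}\label{cover}
Let $X$ be a maximal subgroup of $M$, and $U$ a normal $p$-subgroup of $M$. Then either $U\le X$, or $M=XU$ and $U/(X\cap U)$ is a chief factor of $M$. In both cases $\Phi(U)\le X$.
\end{lemma}
\begin{proof}
If $U\not\le X$, then the normalizer of $X\cap U$ contains $X$ and an element of $U\setminus X$, so it is $M$. The rest follows from the maximality of $X$.
\end{proof}

\begin{lemma}[Scott \cite{sc}, p.~328]\label{scott}
Let $Y$ be a subgroup of a product $T_1\times\dots\times T_k$ of nonabelian simple groups which projects onto each factor. Then there is a partition of $\{1,\dots,k\}$ such that $Y$ is the direct product, over the parts $I$, of full diagonal subgroups of $\prod_{i\in I}T_i$.
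\end{lemma}

\subsection{Groups of Lie type}\label{prelie}
We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_1(9)$, ${}^2A_2(3)$ and $A_1(8)$, and we treat the Tits group ${}^2F_4(2)'$ with the sporadic groups. Let $T$ be simple of Lie type in characteristic $p$. Let $S$ be a Sylow $p$-subgroup, $B=N_T(S)$ the Borel subgroup, and $\Pi$ the set of simple roots of the BN-pair. We denote by $X_\alpha\le S$ the full root subgroups, and by $P_J\ge B$ the standard parabolic subgroups, for $J\subseteq\Pi$. For a parabolic subgroup $P$, put $U_P=O_p(P)$. We use the following facts.
\begin{itemize}
\item[(P1)] $P=N_T(U_P)$, and $P\le Q$ implies $U_Q\le U_P$. The group $U_{P_J}$ has a complement in $S$ and contains $X_\beta$ for $\beta\in\Pi\setminus J$. For $J=\{\alpha\}$, the group $X_\alpha$ is such a complement.
\item[(P2)] If $P$ and $Q$ are parabolic, then so is $(P\cap Q)U_P$, and its unipotent radical is $(P\cap U_Q)U_P$.
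\item[(P3)] If no rank $2$ residue has type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$, then $S$ is generated by the $X_\alpha$ with $\alpha\in\Pi$.
\end{itemize}
For (P1) and (P2), see \cite[Sections 2.5--2.8]{car}. Statement (P3) expresses that the chambers opposite to a given chamber form a connected set; see \cite[Chapter II, Proposition 7]{ab} and \cite[Theorem 1.5]{mr}. The simple groups which it excludes are $C_\ell(2)$ with $\ell\ge3$, $F_4(2)$ and $G_2(3)$.

\begin{lemma}\label{frat}
For $\alpha\in\Pi$, let $E_\alpha=S/U_{P_{\{\alpha\}}}\Phi(S)\simeq X_\alpha/\Phi(X_\alpha)$. Each $E_\alpha$ is an irreducible $\mathbb{F}_pB$-module. The natural map
$$\theta:S/\Phi(S)\to\bigoplus_{\alpha\in\Pi}E_\alpha$$
is onto. Its kernel has order at most $p$, and is trivial unless $T$ is $C_\ell(2)$, $F_4(2)$ or $G_2(3)$.
\end{lemma}
\begin{proof}
The group $E_\alpha$ is the additive group of a finite field, on which a Cartan subgroup acts by multiplications. The multipliers include all the nonzero squares if the rank one group of $\alpha$ has type $A_1$, all the nonzero cubes for type ${}^2A_2$, and all the nonzero elements for the Suzuki and Ree types. So they span the field additively, except possibly for type ${}^2A_2(2)$. In that case $T={}^2A_{2\ell}(2)$ with $\ell\ge2$, and all the elements of $\mathbb{F}_4^\times$ occur. This proves the irreducibility.

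By (P1), $\theta$ is onto. If $S$ is generated by the simple root subgroups, then $|S/\Phi(S)|\le\prod_\alpha|E_\alpha|$, so $\theta$ is bijective. In the three remaining cases, let $\alpha$ (short) and $\beta$ (long) be the simple roots joined by the multiple bond. It suffices to show that $S/[S,S]$ is generated by the simple root subgroups and $X_{\alpha+\beta}$. We read Chevalley's commutator formula modulo $[S,S]$, with $x_\gamma$ a generator of $X_\gamma$.

For $C_\ell(2)$ and $F_4(2)$, it gives $x_\gamma\equiv1$ if $\gamma$ is a sum of two positive roots having the length of $\gamma$. It also gives $x_{2a+b}\equiv x_{a+b}$ if $a$ is short, $b$ is long, both are positive and $a+b$ is a root. These relations eliminate the long nonsimple roots. The first one eliminates the short nonsimple roots, except $\alpha+\beta$ and, in $F_4$, the root $\alpha+\beta+\beta'$, where $\beta'$ is the other long simple root. For the latter, $x_{\alpha+\beta+\beta'}\equiv x_{(2\alpha+\beta)+\beta'}\equiv1$. For $G_2(3)$, the formula gives $x_{2\alpha+\beta}\equiv x_{3\alpha+2\beta}\equiv1$, and then $x_{3\alpha+\beta}\equiv x_{\alpha+\beta}^{\pm1}$.
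\end{proof}

\section{Almost simple Boolean intervals}\label{secas}
We say that $[H,G]$ is \emph{almost simple with socle $T$} if $T$ is nonabelian simple, $T\le G\le\Aut(T)$ and $G=HT$. Then $K\mapsto K\cap T$ is an isomorphism from $[H,G]$ onto the lattice of the $H$-invariant subgroups of $T$ containing $H\cap T$, and $|G:K|=|T:K\cap T|$. The coatoms are core-free, so an almost simple Boolean interval is self-normalizing. The following theorem is the main result of this section. Its first part is Theorem \ref{asintro}, and its second part is needed for the reduction in Section \ref{secmain}.

\begin{theorem}\label{as}
Let $[H,G]$ be a coprime Boolean interval of rank $n$, almost simple with socle $T$. Then:
\begin{itemize}
\item[(1)] $n\le3$, or $T$ is of Lie type and $H\cap T$ is parabolic;
\item[(2)] there is $K\in[H,G]$ such that $K\cap T$ is not characteristically simple.
\end{itemize}
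\end{theorem}

We keep these assumptions throughout the section, and we go through the families of simple groups.

\subsection{Socle of Lie type}
We use the notation of Subsection \ref{prelie}. A coatom $M$ will be called \emph{parabolic} if $M\cap T$ is so. The overgroups of unipotent radicals were studied by Timmesfeld \cite{ti}; we include a proof of the case that we need.

\begin{lemma}\label{radical}
A coatom $M$ containing $U_P$, for some proper parabolic subgroup $P$, is parabolic.
\end{lemma}
\begin{proof}
Choose $P$ minimal with $U_P\le M$. Let $g\in M$ and $Q=P^g$. By (P2), the radical of $(P\cap Q)U_P$ lies in $M$, so $(P\cap Q)U_P=P$. Hence $P$ normalizes $\langle U_P,U_P^g\rangle$. It therefore normalizes $Y=\langle U_P^g\mid g\in M\rangle$. As $1\neq Y\trianglelefteq M$ and $M$ is maximal and core-free, $N_G(Y)=M$. So $P\le M$.
\end{proof}

In particular, a $p$-coatom is parabolic. A proper parabolic subgroup $P$ is not characteristically simple. Indeed, either $1<U_P<P$, or $P$ is a self-normalizing Sylow subgroup, which is nonabelian by Burnside's normal complement theorem. This proves part (2) of Theorem \ref{as}.

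For a parabolic coatom $M_i$, write $P_i=M_i\cap T$ and $U_i=O_p(P_i)$. Two distinct parabolic coatoms $M_1,M_2$ are \emph{incident} if $P_1\cap P_2$ is parabolic. By (P1) and (P2), this is equivalent to $U_1\le P_2$. So, by Lemma \ref{radical}, a coatom $M\ne M_1$ contains $U_1$ if and only if it is parabolic and incident to $M_1$.

\begin{lemma}\label{incident}
If there are two incident coatoms $M_1$ and $M_2$, then $H\cap T$ is parabolic.
\end{lemma}
\begin{proof}
Let $M$ be a third coatom, and suppose that it contains neither $U_1$ nor $U_2$. Put $K=M_1\cap M_2$ and $U=O_p(P_1\cap P_2)$, so that $U_1,U_2\le U\trianglelefteq K$. By $(*)$, $M_i=(M\cap M_i)U_i=(M\cap M_i)U$ for $i=1,2$. Thus $U$ permutes with $M\cap M_1$ and with $M\cap M_2$, hence with their join, which is $M$ by distributivity. So $G=UM$. Now $M\cap K$ is maximal in $K$, so $U/(M\cap U)$ is a chief factor of $K$ by Lemma \ref{cover}. As $G=UM$, all the conjugates of $M\cap U$ lie in $M$, so $M\cap U=1$. Then $U$ is a minimal normal subgroup of $K$, and $U_1=U=U_2$. This contradicts $P_1\neq P_2$.

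So $M=M_3$ is parabolic and incident to $M_1$, say. If it is not incident to $M_2$, then $M_i=(M_2\cap M_3)U_i$ for $i=2,3$. It follows that $\langle U_2,U_3\rangle$ is normal in $M_2\vee M_3=G$, which is impossible since it lies in $M_1$.

We have shown that any coatom is incident to both members of any incident pair to which it does not belong. Hence all the coatoms $M_1,\dots,M_n$ are parabolic and pairwise incident. The $U_i$ then normalize each other, so we can assume that they all lie in $S$. By (P2), $P_i\cap B=(P_i\cap B)U_i$ is parabolic, so $B\le P_i$ for all $i$.
\end{proof}

\begin{lemma}\label{nonincident}
If no two coatoms are incident, then $n\le3$.
\end{lemma}
\begin{proof}
Let $M$ be a parabolic coatom, with $P=M\cap T=P_{\Pi\setminus O}$ and $U=U_P$. Put $\Gamma=N_M(S)\ge B$, so that $M=P\Gamma$ by the Frattini argument. The group $\Gamma$ acts on $\Pi$ by symmetries of the Coxeter diagram, and it permutes the $E_\alpha$ accordingly. As $M$ is maximal, $O$ is a single orbit.

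No other coatom contains $U$, so $HU=M$. By $(*)$ and Lemma \ref{cover}, every coatom contains $\Phi(U)$, and hence so does $H$. Therefore $U/(H\cap U)$ is an $\mathbb{F}_pM$-module whose submodule lattice is isomorphic to $[H,M]$. It is thus a direct sum of $n-1$ nonzero submodules. Each of them has nonzero coinvariants under the $p$-group $S$. So the $\Gamma$-module
$$E:=U/[U,S]\Phi(U)$$
maps onto a direct sum of $n-1$ nonzero $\Gamma$-modules.

Since $U$ has a complement in $S$, the module $E$ embeds in $S/\Phi(S)$. By (P1), its image under $\theta$ is $E':=\bigoplus_{\alpha\in O}E_\alpha$. By Lemma \ref{frat}, the length of $E$ as a $B$-module is $|O|$, or possibly $|O|+1$ if $T$ is $C_\ell(2)$ ($\ell\ge3$), $F_4(2)$ or $G_2(3)$.

Suppose that $n\ge4$. Then this length is exactly $3$, and $(T,|O|)$ is $(D_4(q),3)$, $(F_4(2),2)$ or $(G_2(3),2)$. Moreover $E$ is a direct sum of $\Gamma$-modules which are irreducible under $B$, and so is its quotient $E'$.

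For $G_2(3)$, and for $D_4(q)$ with $q\ge4$, the $B$-modules $E_\alpha$ ($\alpha\in O$) have distinct kernels. To see this, use the torus elements $h_\alpha(-1)$ in the first case, and $h_\alpha(t)$ with $t^2\ne1$ in the second. As $\Gamma$ permutes these modules transitively, $E'$ is irreducible under $\Gamma$, a contradiction.

For $F_4(2)$, $D_4(2)$ and $D_4(3)$, each $E_\alpha$ has order $p$. So $\Gamma$ acts diagonalizably on $E'$, through a group of exponent dividing $p-1$. Such a group cannot permute the $|O|$ summands $E_\alpha$ transitively, again a contradiction.
\end{proof}

Lemmas \ref{incident} and \ref{nonincident} prove part (1) of Theorem \ref{as} for the groups of Lie type.

\subsection{Alternating socle}
The groups $\g{A}_5$, $\g{A}_6$ and $\g{A}_8$ are of Lie type, so let $T=\g{A}_m$ with $m=7$ or $m\ge9$. We use the following results.
\begin{itemize}
\item[(A1)] If $G$ is $\g{A}_m$ or $\g{S}_m$, and $[H,G]$ is Boolean of rank at least $4$, then all the coatoms are transitive. This is part of \cite[Theorem 1.1]{lmps}.
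\item[(A2)] A primitive group of degree $m$ contains $\g{A}_m$ if it contains a cycle of prime length at most $m-3$, or if $m\ge9$ and it contains a double transposition (Jordan; see \cite[Section 3.3]{dm}).
\item[(A3)] A nonabelian simple transitive group of prime degree $m$, other than $\g{A}_m$, is $\g{L}_d(q)$ acting on points or hyperplanes, $\g{L}_2(11)$ or $\g{M}_{11}$ with $m=11$, or $\g{M}_{23}$ with $m=23$ (see \cite{gu}).
\end{itemize}

\begin{proposition}
Theorem \ref{as} holds for $T=\g{A}_m$.
\end{proposition}
\begin{proof}
If $m\ge9$, take a prime $p$ with $m/2<p\le m-3$, by Bertrand's postulate. If $m=7$, take $p=5$. A $p$-coatom $M$ contains a $p$-cycle. As $p>m/2$, it is not transitive and imprimitive. It is not primitive either: use (A2) if $m\ge9$, and note that a primitive group of degree $7$ not containing $\g{A}_7$ has order dividing $168$. So $M$ is intransitive, and (A1) gives part (1).

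Suppose that part (2) fails. The stabilizer in $\g{A}_m$ of a $j$-subset with $2\le j\le m-2$, or of a nontrivial uniform partition, is nonabelian and has a subgroup of index $2$. So every coatom is primitive or is a point stabilizer, and $M$ is a point stabilizer. Let $r$ be a prime divisor of $m$ and $M'$ an $r$-coatom. Then $M'$ is primitive and contains a Sylow $r$-subgroup of $\g{A}_m$. By (A2), $m=r$.

The group $R=M'\cap T$ is transitive, characteristically simple and self-normalizing in $T$, so it is nonabelian simple. Its point stabilizer $M\cap M'\cap T$ is characteristically simple, so it is neither a parabolic subgroup nor $\g{M}_{10}$. By (A3), $R$ is $\g{L}_2(11)$ or $\g{M}_{23}$. Both are self-normalizing in $\g{S}_m$, so $M'=R$ and $G=T$. The first is not maximal, as it lies in $\g{M}_{11}$. For the second, $M\cap M'=\g{M}_{22}$ is normalized by some $g\in\g{M}_{22}{:}2\le\g{S}_{22}$ outside $\g{M}_{22}$. It then lies in $M$, $R$ and $R^g\neq R$, contrary to $(*)$.
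\end{proof}

\subsection{Sporadic socle}
We use the notation of the Atlas \cite{atlas} and its lists of maximal subgroups, as completed and corrected in \cite[Section 4]{wi} (see also \cite{dlp} for the Monster). Here $G$ is $T$ or $T.2$.

For a group $X$, let $\rho(X)$ be the largest rank of a self-normalizing Boolean interval $[Y,X]$. In a self-normalizing Boolean interval of rank $n$, the coatoms are non-normal and have $\rho\ge n-1$, and their pairwise intersections have $\rho\ge n-2$.

\begin{lemma}\label{rho}
\begin{itemize}
\item[(1)] Let $N$ be an abelian minimal normal subgroup of $X$. Then $\rho(X)\le\rho(X/N)+1$. If $N\le Z(X)$ or $N\le\Phi(X)$, then $\rho(X)=\rho(X/N)$.
\item[(2)] $\rho\le1$ for $\g{A}_4$, $\g{S}_4$, $\g{A}_5$, $\g{S}_5$ and $\g{M}_{10}$.
\item[(3)] $\rho\le2$ for $\g{L}_3(3){:}2$, and for $\g{L}_2(q)$ and $\g{PGL}_2(q)$ with $q\ge11$ prime.
\end{itemize}
\end{lemma}
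\begin{proof}
(1) Let $[Y,X]$ be self-normalizing Boolean, and $C$ the complement of $YN$. Then $CN=X$, so $C$ is maximal or equal to $X$. Hence $[Y,YN]$ has rank at most $1$. If $N$ is central or lies in $\Phi(X)$, then $N\le Y$.

(2) Consider the non-normal maximal subgroups of the non-normal maximal subgroups of these five groups. The only self-normalizing one is $\g{D}_8$ in $\g{S}_5$, and it lies in a single maximal subgroup.

(3) The non-normal maximal subgroups of $\g{L}_3(3){:}2$ are $3^{1+2}{:}\g{D}_8$, $2\g{S}_4{:}2$, $13{:}6$ and $\g{S}_4\times2$. They have $\rho\le1$ by (1) and (2). Those of $\g{L}_2(q)$ and $\g{PGL}_2(q)$ are Borel subgroups, $\g{A}_4$, $\g{S}_4$, $\g{A}_5$ or dihedral, and only the dihedral ones can have $\rho\ge2$. A maximal dihedral subgroup is the normalizer of each of its subgroups of odd prime order. So two of them meet in a $2$-group, which has $\rho=0$.
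\end{proof}

\begin{lemma}\label{mcl}
Theorem \ref{as} holds for $T=\g{McL}$.
\end{lemma}
\begin{proof}
Suppose that part (1) or part (2) fails. Let $M$ be a $5$-coatom, $M'$ an $11$-coatom, and $X=M\cap M'$. If $M\cap T=5^{1+2}{:}3{:}8$, then $\rho(M)\le2$ and both parts hold. So $M\cap T=\g{U}_3(5)$.

If $G=T.2$, then $M'=\g{M}_{11}\times2$. So $X=Y\times2$ with $Y$ maximal in $\g{M}_{11}$. But a maximal subgroup of $\g{U}_3(5){:}2$ with a nontrivial center has order $480$, and $\g{M}_{11}$ has no maximal subgroup of order $240$.

So $G=T$, and $M'$ is $\g{M}_{22}$ or $\g{M}_{11}$. Comparing the maximal subgroups of $M$ and $M'$, we get $X\simeq\g{M}_{10}$ or $\g{A}_7$. In the first case both parts hold, as $\rho(\g{M}_{10})\le1$. So $X\simeq\g{A}_7$ and $M'\simeq\g{M}_{22}$.

Consider the action of $\Aut(T)$ on $275$ points, with point stabilizer $\g{U}_4(3)$ in $T$. By $(*)$, $X$ fixes no point. The maximal subgroups of $M$ have indices $50$, $126$, $175$ and $525$, so the orbits of $M$ have lengths $50$, $50$ and $175$. The first two have stabilizers $\g{A}_7$. These stabilizers are not conjugate in $M$, since otherwise an element of order $5$ would fix at least $10$ points, whereas the elements of order $5$ of $T$ fix $0$ or $5$ points. Thus, among the three classes of subgroups $\g{A}_7$ of $M$, that of $X$ is the only one without a fixed point. It is therefore invariant under $N_{\Aut(T)}(M)=\g{U}_3(5){:}2$. So $X$ is normalized by some $g\in\Aut(T)\setminus T$. As $g$ exchanges the two classes of subgroups $\g{M}_{22}$, the group $X$ lies in the third maximal subgroup $M'^g$, contrary to $(*)$.
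\end{proof}

\begin{proposition}
Theorem \ref{as} holds if $T$ is sporadic or the Tits group.
\end{proposition}
\begin{proof}
By Lemma \ref{mcl}, we can assume that $T\ne\g{McL}$. For part (2), take a $23$-coatom $K=23{:}11$ if $T=\g{M}_{23}$, and a $2$-coatom $K$ otherwise. The lists show that $K\cap T$ is not characteristically simple.

For part (1), suppose that $n\ge4$, so that every coatom has $\rho\ge3$. For seventeen socles, the following table gives a prime $p$ and all the possible $p$-coatoms. They all have $\rho\le2$ by Lemma \ref{rho}, a contradiction.
$$\begin{array}{l|c|l|l}
T&p&G=T&G=T.2\\ \hline
\g{M}_{11}&11&\g{L}_2(11)&\\
\g{M}_{12}&3&3^2{:}2\g{S}_4&3^{1+2}{:}\g{D}_8\\
\g{M}_{22}&11&\g{L}_2(11)&\g{PGL}_2(11)\\
\g{M}_{23}&23&23{:}11&\\
\g{J}_1&19&19{:}6&\\
\g{J}_2&5&\g{A}_5\times\g{D}_{10},\ \ 5^2{:}\g{D}_{12}&(\g{A}_5\times\g{D}_{10}).2,\ \ 5^2{:}(4\times\g{S}_3)\\
\g{J}_3&19&\g{L}_2(19)&19{:}18\\
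\g{J}_4&43&43{:}14&\\
\g{Co}_1&5&5^{1+2}{:}\g{GL}_2(5),\ \ 5^3{:}(4\times\g{A}_5).2&\\
\g{Ru}&29&\g{L}_2(29)&\\
\g{O'N}&31&\g{L}_2(31)&31{:}30\\
\g{Ly}&67&67{:}22&\\
\g{Th}&5&5^{1+2}{:}4\g{S}_4,\ \ 5^2{:}\g{GL}_2(5)&\\
\g{Fi}_{24}'&29&29{:}14&29{:}28\\
\g{B}&47&47{:}23&\\
\g{M}&71&\g{L}_2(71)&\\
{}^2F_4(2)'&3&\g{L}_3(3){:}2&3^{1+2}{:}\g{SD}_{16}
\end{array}$$
For the nine other socles we contradict $(*)$, using Lemma \ref{cover} to control the maximal subgroups of the local subgroups.

\smallskip\noindent Case $\g{He}$. A $17$-coatom has socle $\g{S}_4(4)$ and order prime to $7$. A $7$-coatom meets $T$ in $7^2{:}2\g{L}_2(7)$ or $7^{1+2}{:}(\g{S}_3\times3)$, so all its maximal subgroups have order divisible by $7$.

\smallskip\noindent Case $\g{HN}$. A $19$-coatom meets $T$ in $\g{U}_3(8){:}3$ and has order prime to $5$. A $5$-coatom meets $T$ in $5^{1+4}{:}2^{1+4}.5.4$ or $5^{2+1+2}.4\g{A}_5$, so all its maximal subgroups have order divisible by $5$.

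\smallskip\noindent Case $\g{Co}_2$. A $23$-coatom is $\g{M}_{23}$, whose order is not divisible by $2^8$. A $2$-coatom is $2^{10}{:}\g{M}_{22}{:}2$, $2^{1+8}{:}\g{S}_6(2)$ or $2^{4+10}.(\g{S}_5\times\g{S}_3)$, and all its maximal subgroups have order divisible by $2^8$.

\smallskip\noindent Case $\g{Co}_3$. A $23$-coatom is $\g{M}_{23}$. A $3$-coatom is $3^5{:}(\g{M}_{11}\times2)$ or $3^{1+4}{:}4\g{S}_6$. Its maximal subgroups have order divisible by $27$ or are isomorphic to $\g{M}_{11}\times2$, so none of them embeds in $\g{M}_{23}$.

\smallskip\noindent Case $\g{Fi}_{23}$. As $\rho(\g{L}_2(23))\le2$, a $23$-coatom is $2^{11}.\g{M}_{23}$. Every maximal subgroup of $\g{M}_{23}$ has order divisible by $11$ or $2^6$, so every maximal subgroup of this coatom has order divisible by $11$ or $2^{17}$. Neither number divides the order of a $17$-coatom, which is $\g{S}_8(2)$ or $\g{S}_4(4){:}4$.

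\smallskip\noindent Case $\g{M}_{24}$. In the same way, a $23$-coatom is the stabilizer $\g{M}_{23}$ of a point $x$. A $3$-coatom is $\g{M}_{12}{:}2$, the sextet group $2^6{:}3.\g{S}_6$, or the stabilizer of a $3$-set $\Lambda$. The first two are transitive and imprimitive, so their point stabilizers are not maximal. In the last case, the intersection of the two coatoms stabilizes a pair if $x\in\Lambda$, and the sextet determined by $\Lambda\cup\{x\}$ otherwise. So it lies in a third maximal subgroup.

\smallskip\noindent Case $\g{HS}$. If $G=T.2$, a $5$-coatom is $5^{1+2}{:}[2^5]$, which has $\rho\le2$. So $G=T$, and a $5$-coatom is $\g{U}_3(5){:}2$, whose order is not divisible by $2^6$. As $\rho(4.2^4{:}\g{S}_5)\le2$, a $2$-coatom is $4^3{:}\g{L}_3(2)$, and all its maximal subgroups have order divisible by $2^6$.

\smallskip\noindent Case $\g{Suz}$. As $\rho(\g{L}_3(3){:}2)\le2$, a $13$-coatom $M$ meets $T$ in $G_2(4)$ or $\g{L}_2(25)$. In the first case, every maximal subgroup of $M$ has order divisible by $7$, $25$ or $2^{12}$. None of these divides the order of an $11$-coatom, which meets $T$ in $\g{U}_5(2)$, $3^5{:}\g{M}_{11}$ or $\g{M}_{12}{:}2$. In the second case, $2^5$ does not divide $|M|$. But a $2$-coatom meets $T$ in $2^{1+6}.\g{U}_4(2)$, $2^{4+6}{:}3\g{A}_6$ or $2^{2+8}{:}(\g{A}_5\times\g{S}_3)$, so all its maximal subgroups have order divisible by $2^5$.

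\smallskip\noindent Case $\g{Fi}_{22}$. A $2$-coatom $M$ meets $T$ in $2^{10}{:}\g{M}_{22}$, $(2\times2^{1+8}{:}\g{U}_4(2)){:}2$ or $2^{5+8}{:}(\g{S}_3\times\g{A}_6)$. Put $U=O_2(M)$. For another coatom $M'$, put $X=M\cap M'$. Then $|M:X|$ is divisible by the $2$-part of $|G:M'|$.

For the first $M$, let $M'$ be a $13$-coatom. It meets $T$ in $\g{O}_7(3)$, ${}^2F_4(2)'$ or $G_2(3)$. So $11\nmid|X|$, which forces $U\le X$, and $2^6$ divides $|M:X|$. But neither $\g{M}_{22}$ nor $\g{M}_{22}{:}2$ has a maximal subgroup of index divisible by $2^6$.

For the other two, $M/U$ is $\g{U}_4(2){:}2$, $\g{S}_3\times\g{A}_6$ (if $G=T$) or $\g{S}_3\times\g{S}_6$ (if $G=T.2$). These groups have no maximal subgroup of index divisible by $16$. Let $M'$ be a $5$-coatom. It meets $T$ in $\g{O}_8^+(2){:}\g{S}_3$, ${}^2F_4(2)'$ or $\g{S}_{10}$, so $16$ divides $|M:X|$. Hence $XU=M$, so that $X/O_2(X)\simeq M/U$, and $1\neq\Phi(U)\le O_2(X\cap T)$. For the first two types of $M'$, the maximal subgroups with $O_2(X\cap T)\ne1$ are solvable. So $M'=\g{S}_{10}$ and $G=T$. Then $X/O_2(X)$ is $\g{S}_8$, $\g{S}_3\times\g{S}_6$ or $\g{S}_5$, and none of these is $M/U$.
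\end{proof}

This completes the proof of Theorem \ref{as}.

\section{Non-vanishing of the dual Euler totient}\label{secmain}
\subsection{The coprime case}
We first extend to all $s$ the known positivity for parabolic subgroups (compare \cite[Example 4.21]{bp}), by the counting argument of Solomon \cite{so}.

\begin{proposition}\label{aspos}
If $[H,G]$ is almost simple, Boolean and coprime, then $\hp_s(H,G)>0$.
\end{proposition}
\begin{proof}
By Theorem \ref{as} and Lemma \ref{small}, we can assume that $T$ is of Lie type and $B\le H$. The coatoms $M_1,\dots,M_n$ satisfy $M_i\cap T=P_{\Pi\setminus O_i}$. The sets $O_i$ are nonempty, and they are pairwise disjoint because any two of these subgroups generate $T$. For $w$ in the Weyl group, let $D(w)\subseteq\Pi$ be its right descent set, and $q_w=|BwB|/|B|$. By the Bruhat decomposition, for $O\subseteq\Pi$,
$$|T:P_{\Pi\setminus O}|^s=\sum_{D(w_1)\cup\dots\cup D(w_s)\subseteq O}q_{w_1}\cdots q_{w_s}.$$
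By inclusion-exclusion, $\hp_s(H,G)=\sum_I(-1)^{n-|I|}|G:\bigcap_{i\in I}M_i|^s$ is the sum of $q_{w_1}\cdots q_{w_s}$ over the tuples for which $\bigcup_jD(w_j)$ lies in $\bigcup_iO_i$ and meets every $O_i$. Such tuples exist, since every subset of $\Pi$ is a descent set.
\end{proof}

The next reduction follows the O'Nan-Scott pattern which is usual for intervals of finite groups (see for instance \cite{asch}).

\begin{proposition}\label{reduction}
Let $[H,G]$ be a coprime Boolean interval, with $G=HN$ for a minimal normal subgroup $N$. Then $\hp_s(H,G)>0$.
\end{proposition}
\begin{proof}
A coprime interval has rank at least $2$, so $N$ is nonabelian. Write $N=T_1\times\dots\times T_k$, with $T=T_1$ simple and $T_i=T^{h_i}$, $h_i\in H$. Let $\pi_i$ be the projections. The map $K\mapsto K\cap N$ identifies $[H,G]$ with the lattice of the $H$-invariant subgroups of $N$ containing $H\cap N$.

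For an $N_H(T)$-invariant subgroup $R\le T$, the group $\tilde R:=\prod_iR^{h_i}$ is $H$-invariant. Let $\mathcal R$ be the lattice of those $R$ which contain $\pi_1(H\cap N)$. For $R\in\mathcal R$,
$$H\tilde R\cap N=\tilde R\quad\text{and}\quad|G:H\tilde R|=|T:R|^k.$$
For $K\in[H,G]$, put $R_K=\pi_1(K\cap N)\in\mathcal R$. Then $K\le H\tilde R_K$, and we say that $K$ is of \emph{product type} if equality holds. This property is preserved by intersections. A coatom $D$ which is not of product type has $R_D=T$. By Lemma \ref{scott}, $|T|$ then divides $|G:D|$. Also $D\cap T=1$, since this subgroup is normal in $T$ and $N\not\le D$.

\smallskip\noindent Step 1. \emph{The coatoms of product type.}
Let $L$ be their intersection. For $p$ dividing $|T|$, every $p$-coatom is of product type, so $[L,G]$ is coprime. All its elements are of product type. If $M$ is one of its coatoms, then $R_M$ is a coatom of $\mathcal R$, and $R_M\ne1$ because $M\neq H$. Hence $N_T(R_M)=R_M$.

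Let $\bar H$ be the image of $N_H(T)$ in $\Aut(T)$, and identify $T$ with its group of inner automorphisms. The group $\bar H\cap T$ normalizes each such $R_M$, so it lies in their intersection $R_L$. Put $\bar G=\bar HT$ and $\bar L=\bar HR_L$. Then $\bar L\cap T=R_L$, and both $[L,G]$ and $[\bar L,\bar G]$ are isomorphic to $\{R\in\mathcal R\mid R\ge R_L\}$. The indices in the first interval are the $k$-th powers of those in the second. So $[\bar L,\bar G]$ is almost simple, Boolean and coprime, and Proposition \ref{aspos} gives
$$\hp_s(L,G)=\hp_{ks}(\bar L,\bar G)>0.$$

\noindent Step 2. \emph{We have $L=H$.}
Otherwise, let $D$ be a coatom which is not of product type. By part (2) of Theorem \ref{as}, there is $K=H\tilde R\in[L,G]$ such that $R$ has a characteristic subgroup $A$ with $1<A<R$. As $K\not\le D$, the subgroup $X=D\cap K$ is maximal in $K$. Now $\tilde A\trianglelefteq K$ and $\tilde A\not\le D$, so $K=X\tilde A$. Intersecting with $N$, we get
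\begin{equation}\label{eq}
\tilde R=(X\cap N)\tilde A.
\end{equation}
In particular $R_X\neq1$. Since $D\cap T=1$, it follows that $X<H\tilde R_X\le K$, and so $R_X=R$. Thus $\pi_i(X\cap N)=R^{h_i}$ for all $i$.

By Lemma \ref{scott}, there are $j\ne1$ and an isomorphism $\sigma:T\to T_j$ with $\pi_j=\sigma\pi_1$ on $D\cap N$. Then $\sigma(R)=R^{h_j}$, and $\sigma(A)=A^{h_j}$ because $A$ is characteristic in $R$. By \eqref{eq}, every $x\in\tilde R$ satisfies $\pi_j(x)\equiv\sigma\pi_1(x)$ modulo $A^{h_j}$. This fails for $x\in R\setminus A$, a contradiction.
\end{proof}

\subsection{The general case and applications}
\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G:H|$, the case $H=G$ being trivial. We can assume that $H$ is core-free. Let $N$ be a minimal normal subgroup of $G$, so that $H<HN$. If $HN<G$, we conclude by Lemma \ref{factor} and induction. If $HN=G$, we conclude by Proposition \ref{reduction} when the interval is coprime, and by Lemma \ref{modp} when it is not.
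\end{proof}

Following \cite{bp}, an interval $[H,G]$ is \emph{bottom Boolean} if $[H,J]$ is Boolean, with $J$ the join of the atoms. It is \emph{top Boolean} if $[L,G]$ is Boolean, with $L$ the meet of the coatoms. A distributive interval is both \cite[Lemma 2.1]{bp}, so the next statement contains Corollary \ref{corintro}.

\begin{corollary}
If $[H,G]$ is bottom Boolean, then $\hp(H,G)\neq0$. If it is top Boolean, then the reduced Euler characteristic of $\Delta(C(H,G))$ is nonzero.
\end{corollary}
\begin{proof}
By the crosscut theorem, $\mu(H,K)=0$ unless $K\le J$, and $\mu(K,G)=0$ unless $K\ge L$. So $\hp(H,G)=|G:J|\,\hp(H,J)$. The reduced Euler characteristic is $-\sum_K\mu(K,G)|G:K|$ by \cite[Section 4.1]{bp}, and this is $\pm\hp(L,G)$ when $[L,G]$ is Boolean. Now apply Theorem \ref{main}.
\end{proof}

In particular, the assumption on $\hp$ in \cite[Theorem 1.4]{bp} always holds, which gives another proof of the main result of \cite{pa}.

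\section{Lower bounds and the Cohen-Macaulay property}\label{secex}
\subsection{The Euler totient}
The Euler totient $\varphi(H,G)$ counts the cosets $Hg$ which generate $G$. The following argument refines the proof of Ore's theorem given in \cite[Theorem 3.4]{bp}.

\begin{proposition}\label{euler}
If $[H,G]$ is Boolean with atoms $K_1,\dots,K_n$, then
$$\varphi(H,G)\ge\prod_{i=1}^n(|K_i:H|-1)\ge2^{n-1}.$$
\end{proposition}
\begin{proof}
Let $x_i$ run over representatives of the cosets $Hx\neq H$ in $K_i$, and put $g=x_1\cdots x_n$. The coatom $K_i^\complement$ contains every $x_j$ except $x_i$, so it does not contain $g$. Hence $Hg$ generates $G$. If $Hx_1\cdots x_n=Hx_1'\cdots x_n'$, then $x_nx_n'^{-1}\in K_n\cap K_n^\complement=H$. So $x_n=x_n'$, and inductively $x_i=x_i'$ for all $i$. This gives the first inequality.

At most one atom has $|K_i:H|=2$. Indeed, two such atoms would generate, modulo $H$, a dihedral group with at least three involutions, whereas a Boolean lattice of rank $2$ has two atoms.
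\end{proof}

\subsection{Examples}
We apply to $[\g{S}_2^n,\g{S}_3^n]$ the construction by which Kurzweil \cite{ku} realizes the dual of an interval. Let $T=\g{A}_5$ and $\Omega=\{1,2,3\}^n$, and let $Q=\g{S}_3^n$ act on $\Omega$ coordinatewise. Let $N$ be the group of all the maps $\Omega\to T$. For $I\subseteq\{1,\dots,n\}$, let $N_I$ be the subgroup of the maps depending only on the coordinates in $I$. Put
$$G_n=N\rtimes Q,\qquad K_I=N_IQ,\qquad H_n=K_\emptyset.$$

\begin{lemma}
The interval $[H_n,G_n]$ consists of the subgroups $K_I$. So it is Boolean of rank $n$, and $|K_I:H_n|=60^{3^{|I|}-1}$.
\end{lemma}
\begin{proof}
We must find the $Q$-invariant subgroups of $N$ containing the constant maps. By Lemma \ref{scott}, such a subgroup consists of the maps which are constant on the classes of a $Q$-invariant equivalence relation $\sim$ on $\Omega$. Suppose that $x\sim y$ and $x_i\neq y_i$. Applying the transposition of the $i$-th factor which fixes $x_i$, we get $y\sim y'$, where $y'$ differs from $y$ exactly in the coordinate $i$. By invariance, any two points differing only in this coordinate are equivalent. So $\sim$ is the equality of the coordinates in some set $I$.
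\end{proof}

\begin{proposition}\label{negative}
For every $n\ge3601$, there is a Boolean interval of rank $n$ with $\hp<0$.
\end{proposition}
\begin{proof}
We have
$$\frac{\hp(H_n,G_n)}{|G_n:H_n|}=\sum_{j=0}^n(-1)^j\binom nj60^{1-3^j}.$$
Take $n=60^2+1$. The first two terms add up to $-60^{-2}$. The third is less than $60^{-4}$, because $\binom n2<60^4$. There are fewer than $60^3$ other terms, each of absolute value at most $60^{3j+1-3^j}\le60^{-17}$. So the sum is negative.

For the higher ranks, Goursat's lemma shows that $[H\times\g{S}_2,G\times\g{S}_3]=[H,G]\times[\g{S}_2,\g{S}_3]$, since $\g{S}_2$ is maximal and non-normal in $\g{S}_3$. This operation raises the rank by one and doubles $\hp$.
\end{proof}

\begin{proposition}\label{notcm}
The complex $\Delta(C(H_4,G_4))$ has dimension $3$, and its second homology group over $\mathbb{C}$ is nonzero. For $n\ge4$, the poset $\hat C(H_n,G_n)$ is not Cohen-Macaulay.
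\end{proposition}
\begin{proof}
Let $n=4$. By inversion, we can work with left cosets. Ordered by reverse inclusion, the proper cosets $gK_I$ are the nonempty faces of a simplicial complex $\Sigma$ of dimension $3$, whose vertices are the cosets of the coatoms. The order complex is the barycentric subdivision of $\Sigma$. As an $N$-module, the space of the $j$-chains of $\Sigma$ is $\bigoplus_{|I|=3-j}\mathbb{C}[N/N_I]$, and the boundary maps are signed sums of the natural projections. Suppose that the second homology group vanishes. For any complex representation $V$ of $N$, applying $\g{Hom}_N(-,V)$ gives an exact sequence
\begin{equation}\label{exact}
\bigoplus_{|I|=2}V^{N_I}\longrightarrow\bigoplus_{i=1}^4V^{N_{\{i\}}}\longrightarrow V^{N_\emptyset},
\end{equation}
where the maps are signed sums of inclusions.

Let $W$ be an irreducible representation of $T$ of dimension $3$. It has an invariant nondegenerate bilinear form $\langle\,,\rangle$ and an invariant determinant. Consider the points
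\begin{gather*}
\omega_0=(1,1,1,1),\quad\omega_1=(1,2,2,2),\quad\omega_2=(2,1,2,2),\\
\omega_3=(2,2,1,2),\quad\omega_4=(2,2,2,1).
\end{gather*}
Let $V$ be the space of the multilinear forms in $w_0,\dots,w_4\in W$, where $f\in N$ acts on the variable $w_j$ through $f(\omega_j)$. For $1\le i\le4$, put
$$v_i(w_0,\dots,w_4)=\langle w_0,w_i\rangle\det(w_1,\dots,\widehat{w_i},\dots,w_4).$$
A map in $N_{\{i\}}$ takes one value on $\omega_0$ and $\omega_i$, and one value on the three other points. So $v_i$ is a nonzero element of $V^{N_{\{i\}}}$. The form $\sum_i(-1)^iv_i$ is alternating in $w_1,\dots,w_4$, so it vanishes, as $\dim W=3$. Hence the second map in \eqref{exact} is not injective.

On the other hand, if $|I|=2$, then $\omega_0$ is the only one of the five points whose coordinates in $I$ are both $1$. So $N_I$ contains a copy of $T$ acting on $w_0$ alone, and $V^{N_I}=0$. This contradicts the exactness of \eqref{exact}.

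For $n\ge4$, the open interval $(\emptyset,K_{\{1,2,3,4\}})$ of $\hat C(H_n,G_n)$ is isomorphic to $C(H_4,G_4)$. It has homology below its dimension, so $\hat C(H_n,G_n)$ is not Cohen-Macaulay.
\end{proof}

Propositions \ref{negative} and \ref{notcm} prove Theorem \ref{counter}.

\begin{remark}
When $[H,G]$ is Boolean and $\hat C(H,G)$ is Cohen-Macaulay, the top reduced Betti number is $\hp(H,G)$, so it is nonzero by Theorem \ref{main}. The Cohen-Macaulay property always holds in rank $2$ \cite[Corollary 4.18]{bp}, so rank $3$ is the only one which we leave undecided. We have not determined the least rank in which $\hp$ can be negative.
\end{remark}

\end{document}
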